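\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ept}{ept}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Concentration and expansion bounds for probabilistic zero forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the propagation time of probabilistic zero forcing is concentrated on every connected graph. Its variance is at most an absolute constant times its mean, and it has Bernstein-type tails. In particular, when started from one vertex, it obeys a law of large numbers along every sequence of graphs of growing order.
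We also bound the mean in terms of expansion: on a graph with $n$ vertices, spectral gap $\gamma$ and vertex expansion $\alpha$, it is both $O(\log n/\sqrt{\gamma})$ and $O(\log n/\alpha)$. These bounds are tight. They match the classical bounds on the diameter, and neither holds for push--pull rumor spreading. Finally, on every abelian Cayley graph of diameter $D$, the mean is $O(D+\log n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Probabilistic zero forcing is a model for the spread of information in a network, proposed by Kang and Yi \cite{KY} as a random version of zero forcing. Throughout, $G=(V,E)$ is a connected graph on $n\ge 2$ vertices, each of which is blue or white. If $B$ is the set of blue vertices, then in the next round every $u\in B$ turns each of its white neighbors blue with probability
\[
\frac{|N[u]\cap B|}{\deg(u)},
\]
all attempts being independent. Here $N[u]$ consists of $u$ and its neighbors. The \emph{propagation time} $\pt(G,S)$ is the number of rounds needed to color all of $G$ from a nonempty initial blue set $S$. Its mean is denoted by $\ept(G,S)$, and $\ept(G)=\min_v\ept(G,\{v\})$.

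Research on this process has followed two lines. One treats particular families, such as paths, stars and complete graphs \cite{Chan,GH}, binomial random graphs \cite{EMP}, and grids and hypercubes \cite{BMP,HS}. The other seeks bounds on the mean that hold for all graphs. After work of Geneson and Hogben \cite{GH} and Chan et al.\ \cite{Chan}, the following estimates were obtained by Narayanan and Sun and by Jelassi, Portier and Sarkar.

\begin{theorem}[\cite{JPS,NS}]\label{thm:known}
If $G$ has radius $r$, then
\[
\log_2\log_2(2n)\le \ept(G)=O\big(r\log(n/r)\big)
\qquad\text{and}\qquad \ept(G)\le n/2+O(1).
\]
Moreover, some set $S$ satisfies $|S|+\ept(G,S)=O(\sqrt n)$.
\end{theorem}

These results leave two basic questions open. Does the mean describe a typical run of the process? And how does the speed depend on how well connected the network is?

Geneson and Hogben approached the first question through the \emph{confidence propagation time}, the number of rounds after which $G$ is blue with a prescribed probability. For general graphs they bounded it by Markov's inequality \cite[Section 5]{GH}. Our main theorem answers the question for every graph and every initial set.

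\begin{theorem}\label{thm:conc}
There are absolute constants $c,C>0$ such that the following holds. Let $S\subseteq V$ be nonempty, and put $T=\pt(G,S)$ and $\mu=\ept(G,S)$. Then $\Var(T)\le C\mu$, and for every $\lambda>0$,
\[
\bP\big(|T-\mu|\ge\lambda\big)\le 2\exp\left(-\frac{c\lambda^2}{\mu+\lambda}\right).
\]
\end{theorem}

The variance bound has the right order (see Appendix \ref{app:tight}). The same estimates hold for the time to reach any monotone goal, such as coloring a given vertex or half of the graph. Combining Theorem \ref{thm:conc} with the lower bound in Theorem \ref{thm:known} gives a law of large numbers that needs no assumption on the graphs.

\begin{corollary}\label{cor:lln}
Let $(G_i)$ be any sequence of connected graphs whose orders tend to infinity, and let $v_i\in V(G_i)$. Then $\pt(G_i,\{v_i\})/\ept(G_i,\{v_i\})\to1$ in probability.
\end{corollary}

Thus, from a single vertex, the confidence propagation time is $(1+o(1))$ times the mean at every fixed confidence level in $(0,1)$. \\

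The second question has a well-known answer for the push--pull protocol, in which every vertex exchanges information with one random neighbor in each round. That protocol finishes in $O(\log n/\varphi)$ rounds on graphs of conductance $\varphi$ \cite{CGLP}, and in $O(\log n\log\Delta/\alpha)$ rounds on graphs of vertex expansion $\alpha$ and maximum degree $\Delta$ \cite{Giak}. Both bounds are tight.

We prove stronger bounds for probabilistic zero forcing. Let $\gamma$ and $\rho$ be the spectral gap and the modified log-Sobolev constant of the simple random walk on $G$. All these parameters are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:spectral}
For every vertex $v$,
\[
\ept(G,\{v\})=O\left(\log n+\sqrt{\frac{\log n}{\rho}}\right).
\]
Consequently, $\ept(G,\{v\})=O(\log n/\sqrt\gamma)$ and $\ept(G,\{v\})=O(\log n/\varphi)$.
\end{theorem}

\begin{theorem}\label{thm:vertex}
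For every vertex $v$, we have $\ept(G,\{v\})=O(\log n/\alpha)$. If $G$ is $\kappa$-connected, then $\ept(G,\{v\})=O(n/\kappa+\log n)$.
\end{theorem}

The quantities $\log n/\sqrt\gamma$ and $\log n/\alpha$ are the classical upper bounds on the \emph{diameter} (see \cite{AM}). So in the worst case for given $\gamma$ or $\alpha$, the process is as fast, up to a constant, as one in which every attempt succeeds. In Appendix \ref{app:tight} we check that the bounds in terms of $\rho,\gamma,\varphi$ and $\alpha$ are tight. Inserting the diameter bounds into Theorem \ref{thm:known} would lose a factor of up to $\log n$.

Neither Theorem \ref{thm:conc} nor the spectral bound holds for push--pull. Take two stars on $n/2$ vertices and join their centers. Then $\gamma=\Theta(1/n)$, while push--pull waits at the bridge for a geometric time of mean $\Theta(n)$.

For sparse expanders the logarithmic upper bound has the correct order.

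\begin{corollary}\label{cor:sparse}
Fix $\delta,K>0$. Suppose that $\max\{\alpha,\varphi\}\ge\delta$, and that every set of $k$ vertices spans at most $Kk$ edges, for all $k$. Then $\ept(G,\{v\})=\Theta(\log n)$ for every vertex $v$.
\end{corollary}

This applies with high probability to random regular graphs of fixed degree at least three. It also applies to the simple graph underlying the preferential attachment model with a fixed number $m\ge2$ of edges per new vertex, whose conductance is bounded below \cite{MPS}.

Our last result compares the process with the actual diameter. A Cayley graph is \emph{normal} if its generating set is closed under conjugation. Every Cayley graph of an abelian group is normal.

\begin{theorem}\label{thm:cayley}
If $G$ is a normal Cayley graph of diameter $D$, then $D\le\ept(G)=O(D+\log n)$.
\end{theorem}

For example, a Cartesian product of cycles of lengths $m_1,\dots,m_k$ has $\ept(G)=\Theta(m_1+\dots+m_k)$, with constants independent of $k$. We do not try to optimize constants, and in particular we do not recover the leading constant for the hypercube found in \cite{BMP}. \\

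Section \ref{sec:outline} describes the ideas of the proofs, and Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:conc} is proved in Section \ref{sec:conc}. Theorems \ref{thm:spectral}, \ref{thm:vertex} and \ref{thm:cayley} are proved in Sections \ref{sec:spectral}, \ref{sec:vertex} and \ref{sec:cayley}.

\section{Proofs outline}\label{sec:outline}

For Theorem \ref{thm:conc}, let $f(B)$ be the expected time remaining when the blue set is $B$. The elapsed time plus $f$ is a martingale. Aldous \cite{Aldous} used this martingale to bound the variance of hitting times of increasing set-valued processes; see also Kesten \cite{Kesten} for first-passage percolation. His basic estimate involves the largest possible drop of $f$ in one step. Here that drop can have order $\log n$, so the estimate says nothing when $\mu=O(\log n)$, as happens on expanders.

Our main step is to show that large drops are exponentially unlikely. It rests on an \emph{amplification lemma}: a monotone goal that is reached in one round with probability $q$ is reached in expected time $O(1+\log(1/q))$, rather than the obvious $1/q$. The argument has three parts.
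\begin{itemize}
\item In each round, a blue vertex squares the failure probability of its attempts with probability at least $1/4$. After $O(\log(1/q))$ rounds, one attempt of a typical blue vertex is therefore worth $2/q$ of its original attempts.
\item A small fraction of the blue vertices fall behind, and the goal may depend on them. An entropy inequality shows that fixing the outcomes at these vertices usually reduces the probability of the goal by at most a factor of two.
\item The remaining vertices then supply $2/q$ independent trials, one of which is likely to succeed.
\end{itemize}
If $f$ dropped by $y$ in one round with probability $q$, then the lemma would let us gain $y$ in time $O(1+\log(1/q))$. This forces $q$ to be exponentially small in $y$.

Concentration also helps to bound the mean, because it shows that a fast run of small probability already certifies a small mean. For Theorem \ref{thm:spectral}, it lets us replace the mean time from $x$ to a target by a Laplace transform $\psi(x)$. The average of $\psi$ over the neighbors of $x$ is at most $5\psi(x)$. Herbst's argument then bounds the oscillation of $\log\psi$.

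For Theorem \ref{thm:vertex}, we show that a matching of size $m$ between blue and white vertices yields $\Omega(m)$ new blue vertices within two rounds. Such matchings were related to vertex expansion by Ghaffari and Newport \cite{GN}, for a different protocol.

For Theorem \ref{thm:cayley}, we move a probability distribution through the graph. By the amplification lemma, the cost of one move is controlled by the entropy that the distribution gains in a random walk step. Measuring approximate invariance by entropy increments is an idea of Kaimanovich and Vershik \cite{KV}. On a normal Cayley graph we can smooth a distribution once and then translate it at constant cost per step.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown. Implicit constants are absolute, except in Corollary \ref{cor:sparse}. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$.

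For $u\in B$, write $p_B(u)=\min\{1,|N[u]\cap B|/\deg(u)\}$. The minimum matters only when $u$ has no white neighbor. We use the standard coupling from \cite{GH,NS}. Let $\xi_t(u,v)$ be independent uniform variables on $[0,1]$, indexed by $t\ge1$ and by ordered pairs of adjacent vertices, and set
\[
B_t=B_{t-1}\cup\{v:\ \xi_t(u,v)\le p_{B_{t-1}}(u)\text{ for some neighbor }u\in B_{t-1}\text{ of }v\}.
\]
We write $\bP_B$ and $\bE_B$ when $B_0=B$. An \emph{up-set} is a nonempty family $\cA$ of nonempty subsets of $V$ that is closed under taking supersets. Its hitting time is $\tau_\cA=\min\{t\ge0:B_t\in\cA\}$. This has finite moments, since each round colors a new vertex with probability at least $1/n$ until $G$ is blue. We write $T_v$ for the time at which $v$ turns blue, which is the hitting time of an up-set.

\begin{lemma}\label{lem:mono}
Let $\cA$ and $\cA'$ be up-sets.
\begin{enumerate}
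\item Enlarging $B_0$ cannot increase $\tau_\cA$.
\item If $\bP_B(B_r\in\cA)\ge p>0$, then $\bE_B\tau_\cA\le r/p$.
\item $\bE_B\tau_\cA\le\bE_B\tau_{\cA'}+\max_{B'\in\cA'}\bE_{B'}\tau_\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p_B(u)$ is increasing in $B$, the coupling preserves inclusion, which gives (1). By (1), each successive block of $r$ rounds ends in $\cA$ with conditional probability at least $p$, which gives (2). Part (3) is the strong Markov property at $\tau_{\cA'}$.
\end{proof}

We need two facts about binomial variables. The first is Chernoff's bound, and the second is due to Greenberg and Mohri \cite{GM}, in the form given by Doerr \cite{Doerr}.

\begin{theorem}\label{thm:bin}
Let $X\sim\Bin(N,p)$ with $0<p<1$. Then $\bP(X\le Np-t)\le\exp(-t^2/(2Np))$ for $t\ge0$. If $Np\ge1$, then $\bP(X\ge Np)\ge1/4$.
\end{theorem}

We write $H$ for Shannon entropy and $D(\mathsf Q\|\mathsf P)$ for relative entropy. We use the chain rule and convexity for $D$, Pinsker's inequality $d_{TV}(\mathsf Q,\mathsf P)\le\sqrt{D(\mathsf Q\|\mathsf P)/2}$, and the variational inequality
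\begin{equation}\label{eq:DV}
\bE_{\mathsf Q}\,g\le D(\mathsf Q\|\mathsf P)+\log\bE_{\mathsf P}\,e^{g}.
\end{equation}
All of these can be found in \cite[Chapter 4]{BLM}. The next lemma follows from a Shearer-type inequality, whose short proof we include.

\begin{lemma}\label{lem:project}
Let $\omega=(\omega_i)_{i\in I}$ be finitely many independent random variables with finite ranges, and let $A$ be an event determined by $\omega$, with $\bP(A)=q>0$. Let $R\subseteq I$ be a random set, independent of $\omega$, such that $\bP(i\in R)\le\varepsilon$ for all $i$. If $\varepsilon\log(1/q)\le1/8$, then with probability at least $1/2$ we have
\[
\bP(A\mid R,\omega_R)\ge q/2,\qquad\text{where }\omega_R=(\omega_i)_{i\in R}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf P$ be the law of $\omega$ and $\mathsf Q$ its law given $A$. Denote marginals by subscripts. Order $I$, and let $\delta_i$ be the $\mathsf Q$-average of the relative entropy of $\mathsf Q(\omega_i\in\cdot\mid\omega_j,\,j<i)$ with respect to $\mathsf P_i$. The chain rule gives $\sum_i\delta_i=D(\mathsf Q\|\mathsf P)=\log(1/q)$. By convexity, conditioning on fewer coordinates can only decrease $\delta_i$. Hence $D(\mathsf Q_J\|\mathsf P_J)\le\sum_{i\in J}\delta_i$ for every fixed $J\subseteq I$. Averaging over $R$ and applying the inequalities of Pinsker and Jensen, we get
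\[
\bE\,d_{TV}(\mathsf Q_R,\mathsf P_R)\le\sqrt{\varepsilon\log(1/q)/2}\le1/4.
\]
For fixed $J$, we have $\bP(A\mid\omega_J)=q\,\mathsf Q_J(\omega_J)/\mathsf P_J(\omega_J)$. The set $F$ of outcomes for which this is below $q/2$ satisfies $\mathsf Q_J(F)\le\mathsf P_J(F)/2$. Therefore $\mathsf P_J(F)\le2d_{TV}(\mathsf Q_J,\mathsf P_J)$, and averaging over $R$ completes the proof.
\end{proof}

We end with the expansion parameters. Let $P$ be the transition matrix of the simple random walk on $G$, let $\pi(x)=\deg(x)/(2|E|)$, and write $\pi(g)=\sum_x\pi(x)g(x)$. Put
\[
\cE(g,h)=\frac1{2|E|}\sum_{xy\in E}(g(x)-g(y))(h(x)-h(y)),\qquad
\Ent(g)=\pi(g\log g)-\pi(g)\log\pi(g).
\]
The \emph{spectral gap} and the \emph{modified log-Sobolev constant} \cite{BT} are
\[
\gamma=\inf_g\frac{\cE(g,g)}{\Var_\pi(g)},\qquad \rho=\inf_{g>0}\frac{\cE(g,\log g)}{\Ent(g)},
\]
where $g$ ranges over nonconstant functions. The \emph{conductance} and the \emph{vertex expansion} are
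\[
\varphi=\min_{0<\pi(A)\le1/2}\frac{e(A,V\setminus A)}{\sum_{x\in A}\deg(x)},\qquad
\alpha=\min_{0<|A|\le n/2}\frac{|N(A)|}{|A|}.
\]
We have $\gamma\le2$, $\alpha\le2$ and $\min_x\pi(x)\ge n^{-2}$. Cheeger's inequality \cite[Chapter 13]{LP} and \cite[Lemma 2.7 and Corollary A.4]{DSC} give, respectively,
\begin{equation}\label{eq:compare}
\gamma\ge\varphi^2/2\qquad\text{and}\qquad\rho=\Omega(\gamma/\log n).
\end{equation}

\section{Concentration of the propagation time}\label{sec:conc}

We first follow a single blue vertex. The next lemma is a form of the star estimates in \cite{GH,JPS,NS} that applies from an arbitrary starting state.

\begin{lemma}\label{lem:square}
For every $u\in B$ and every integer $k\ge1$,
\[
\bP_B\Big(1-p_{B_{32k}}(u)>(1-p_B(u))^{2^k}\Big)\le e^{-3k}.
\]
\end{lemma}

\begin{proof}
Let $d=\deg(u)$ and $y_t=1-p_{B_t}(u)$, so that $y_t$ is nonincreasing. Call round $t+1$ \emph{good} if $y_{t+1}\le y_t^2$. We claim that each round is good with probability at least $1/4$, given the past.

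This is clear if $y_t=0$. Otherwise $x=|N[u]\cap B_t|$ satisfies $1\le x\le d-1$. The number $Z$ of white neighbors that $u$ forces in round $t+1$ has law $\Bin(d+1-x,x/d)$, with mean $x(d+1-x)/d\ge1$. By Theorem \ref{thm:bin}, with probability at least $1/4$ we have $Z\ge x(d-x)/d$. In that case
\[
y_{t+1}\le1-\frac xd-\frac{x(d-x)}{d^2}=y_t^2,
\]
as claimed.

The number of good rounds among the first $32k$ therefore dominates $\Bin(32k,1/4)$. By Theorem \ref{thm:bin}, it is less than $k$ with probability at most $\exp(-49k/16)\le e^{-3k}$. If it is at least $k$, then $y_{32k}\le y_0^{2^k}$.
\end{proof}

We can now prove the amplification lemma.

\begin{lemma}\label{lem:amplify}
Let $\cA$ be an up-set and let $q=\bP_B(B_1\in\cA)$. If $q\ge2^{1-k}$ for an integer $k\ge1$, then $\bE_B\tau_\cA\le132k$. In particular, if $q>0$, then $\bE_B\tau_\cA\le264(1+\log(1/q))$.
\end{lemma}

\begin{proof}
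Put $M=2^k$, so that $Mq\ge2$. For $u\in B$, let $\omega_u$ be a random subset of the neighbors of $u$, containing each of them with probability $p_B(u)$. Make all these choices independently of each other and of the process. Then $B\cup\bigcup_u\omega_u$ has the same law as $B_1$, so the event
\[
A=\Big\{B\cup\bigcup_{u\in B}\omega_u\in\cA\Big\}
\]
has probability $q$.

Run the process for $32k$ rounds, and let
\[
R=\big\{u\in B:\ 1-p_{B_{32k}}(u)>(1-p_B(u))^M\big\}
\]
be the set of vertices that have fallen behind. Put $r_u=p_B(u)$ for $u\in R$, and $r_u=1-(1-p_B(u))^M$ for $u\in B\setminus R$. In both cases $r_u\le p_{B_{32k}}(u)$. Hence $B_{32k+1}$ contains $B\cup\bigcup_{u\in B}\sigma_u$, where $\sigma_u$ is the set of neighbors $v$ of $u$ with $\xi_{32k+1}(u,v)\le r_u$.

Given $R$, the sets $\sigma_u$ are independent. For $u\in R$, the set $\sigma_u$ has the law of $\omega_u$. For $u\notin R$, it has the law of a union of $M$ independent copies of $\omega_u$. We can therefore generate these sets by sampling $\omega_R$ once and $\omega_{B\setminus R}$ independently $M$ times. Since $\cA$ is an up-set, it is enough that one of the $M$ resulting configurations lies in $A$. Given $R$ and $\omega_R$, these $M$ events are independent. Thus
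\[
\bP_B(B_{32k+1}\in\cA)\ge\bE\Big[1-\big(1-\bP(A\mid R,\omega_R)\big)^M\Big].
\]

By Lemma \ref{lem:square}, each vertex belongs to $R$ with probability at most $\varepsilon=e^{-3k}$. Moreover, $\varepsilon\log(1/q)\le ke^{-3k}<1/8$. So Lemma \ref{lem:project} applies, and
\[
\bP_B(B_{32k+1}\in\cA)\ge\frac12\big(1-(1-q/2)^M\big)\ge\frac{1-e^{-1}}2>\frac14.
\]
Lemma \ref{lem:mono}(2) gives $\bE_B\tau_\cA\le4(32k+1)\le132k$. For the last assertion, take $k=1+\lceil\log_2(1/q)\rceil$.
\end{proof}

\begin{theorem}\label{thm:mgf}
There are absolute constants $K,s_0>0$ such that the following holds. For every up-set $\cA$ and every nonempty $S\subseteq V$, the hitting time $\tau=\tau_\cA$ and its mean $\mu=\bE_S\tau$ satisfy
\[
\bE_S\,e^{s(\tau-\mu)}\le\exp(4Ks^2\mu)\qquad\text{for all }|s|\le s_0.
\]
\end{theorem}

\begin{proof}
Let $f(B)=\bE_B\tau$. This function vanishes on $\cA$ and is nonincreasing under inclusion. Fix $B\notin\cA$, start the process from $B$, and put $Y=f(B)-f(B_1)$. Then $Y\ge0$, and $\bE_BY=1$ by the Markov property. We claim that
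\begin{equation}\label{eq:drop}
\bP_B(Y>132k)\le2^{1-k}\qquad\text{for every integer }k\ge1.
\end{equation}
Let $y>132k$ and $\cA'=\{B':f(B')\le f(B)-y\}$. If this family is empty, then $\bP_B(Y\ge y)=0$. Otherwise it is an up-set, and Lemma \ref{lem:mono}(3) gives $f(B)\le\bE_B\tau_{\cA'}+f(B)-y$. Thus $\bE_B\tau_{\cA'}>132k$, and Lemma \ref{lem:amplify} implies that
\[
\bP_B(Y\ge y)=\bP_B(B_1\in\cA')<2^{1-k}.
\]
Letting $y$ decrease to $132k$ proves \eqref{eq:drop}.

It follows that $\bP_B(Y>y)\le4e^{-y/200}$ for all $y\ge0$. Hence there is an absolute constant $K$ with $\bE_B[(1-Y)^2e^{|1-Y|/400}]\le2K$. Using $e^z\le1+z+z^2e^{|z|}/2$ and $\bE_B(1-Y)=0$, we obtain
\[
\bE_B\,e^{\theta(1-Y)}\le e^{K\theta^2}\qquad\text{for }|\theta|\le1/400.
\]
As this holds for every $B\notin\cA$, the process
\[
\exp\Big(\theta f(B_{t\wedge\tau})+(\theta-K\theta^2)(t\wedge\tau)\Big),\qquad t\ge0,
\]
is a nonnegative supermartingale. By Fatou's lemma, $\bE_S\,e^{(\theta-K\theta^2)\tau}\le e^{\theta\mu}$.

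Let $s_0=\min\{1/800,1/(4K)\}$. Given $|s|\le s_0$, take $\theta=s+4Ks^2$. Then $|\theta|\le2|s|\le1/400$, and so $\theta-K\theta^2\ge s$. Since $\tau\ge0$, we conclude that $\bE_S\,e^{s\tau}\le e^{s\mu+4Ks^2\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
We may assume that $\mu>0$. Apply Theorem \ref{thm:mgf} with $\cA=\{V\}$. Comparing the terms of order $s^2$ gives $\Var(T)\le8K\mu$. Next, put $s=\min\{s_0,\lambda/(8K\mu)\}$. By Markov's inequality, each of the events $T-\mu\ge\lambda$ and $T-\mu\le-\lambda$ has probability at most
\[
\exp(-s\lambda+4Ks^2\mu)\le\exp(-s\lambda/2).
\]
Since $s=\Omega(\lambda/(\mu+\lambda))$, this is the required bound.
\end{proof}

We record two consequences for later use.

\begin{corollary}\label{cor:laplace}
There is an absolute constant $a\in(0,1]$ such that, for every nonempty $S\subseteq V$ and every vertex $v$,
\[
\bE_ST_v\le\frac2a\log\frac1{\bE_S\,e^{-aT_v}}\qquad\text{and}\qquad
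\ept(G,S)\le2\max_{w\in V}\bE_ST_w+\frac{\log n}a.
\]
\end{corollary}

\begin{proof}
Take $a=\min\{s_0,1/(8K)\}$. Theorem \ref{thm:mgf} gives $\bE_Se^{-aT_v}\le e^{-a\bE_ST_v/2}$, which is the first inequality. It also gives $\bE_Se^{aT_w}\le e^{2a\bE_ST_w}$. Since $\pt(G,S)=\max_wT_w$, Jensen's inequality yields $e^{a\ept(G,S)}\le\sum_w\bE_Se^{aT_w}$, and the second inequality follows.
\end{proof}

\section{Upper bound in terms of the spectral gap}\label{sec:spectral}

Fix a target vertex $v$, and define $\psi(x)=\bE_{\{x\}}e^{-aT_v}$, with $a$ as in Corollary \ref{cor:laplace}. Then $0<\psi\le1$ and $\psi(v)=1$.

\begin{lemma}\label{lem:super}
For every vertex $x$, we have $(P\psi)(x)\le5\psi(x)$.
\end{lemma}

\begin{proof}
This is clear for $x=v$. Otherwise, start from $\{x\}$. In the first round, each neighbor of $x$ is colored independently with probability $1/\deg(x)$, so at least one is colored with probability at least $1-e^{-1}$. On this event, choose one of the colored neighbors uniformly. By symmetry, it is uniform among all neighbors of $x$. The Markov property and Lemma \ref{lem:mono}(1) now give
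\[
\psi(x)\ge e^{-a}(1-e^{-1})(P\psi)(x)\ge(P\psi)(x)/5.\qedhere
\]
\end{proof}

The following Harnack inequality is proved by Herbst's argument (see \cite{BT,BLM}). That argument is usually applied to Lipschitz functions. Here $\log\psi$ may jump by about $\log n$ along an edge, but Lemma \ref{lem:super} makes such edges rare enough.

\begin{lemma}\label{lem:harnack}
Let $\psi$ be any positive function on $V$ with $P\psi\le5\psi$, and let $L=2\log n$. Then for all $x,y\in V$,
\[
\log\frac{\psi(y)}{\psi(x)}\le64L+32\sqrt{L/\rho}.
\]
\end{lemma}

\begin{proof}
Put $h=\log\psi$, and let $|\beta|\le1/2$. Consider an edge $uw$, labeled so that $z=h(w)-h(u)\ge0$. Its term in the sum defining $\cE(e^{\beta h},\beta h)$ is
\[
e^{\beta h(u)}\beta z(e^{\beta z}-1)\le e^{\beta h(u)}\beta^2z^2e^{z/2}\le3\beta^2e^{\beta h(u)}\frac{\psi(w)}{\psi(u)},
\]
where we used $z^2\le3e^{z/2}$. Since $1/(2|E|)=\pi(u)P(u,w)$, summing over the edges gives
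\[
\cE(e^{\beta h},\beta h)\le3\beta^2\sum_u\pi(u)e^{\beta h(u)}\frac{(P\psi)(u)}{\psi(u)}\le15\beta^2\pi(e^{\beta h}).
\]
Let $\Lambda(\beta)=\beta^{-1}\log\pi(e^{\beta h})$, extended smoothly by $\Lambda(0)=\pi(h)$. For $0<|\beta|\le1/2$, the definition of $\rho$ gives
\[
\Lambda'(\beta)=\frac{\Ent(e^{\beta h})}{\beta^2\pi(e^{\beta h})}\le\frac{15}\rho.
\]
Every vertex has $\pi$-measure at least $e^{-L}$. So for $0<\beta\le1/2$ we have $\Lambda(\beta)\ge h(y)-L/\beta$ and $\Lambda(-\beta)\le h(x)+L/\beta$. It follows that
\[
h(y)-h(x)\le\frac{2L}\beta+\frac{30\beta}\rho.
\]
If $\rho L\le1/4$, take $\beta=\sqrt{\rho L}$ to obtain $32\sqrt{L/\rho}$. Otherwise, take $\beta=1/2$ to obtain $4L+15/\rho\le64L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Apply Lemmas \ref{lem:super} and \ref{lem:harnack} with $y=v$. The first inequality of Corollary \ref{cor:laplace} then gives
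\[
\bE_{\{x\}}T_v\le\frac2a\log\frac1{\psi(x)}=O\left(\log n+\sqrt{\frac{\log n}\rho}\right)
\]
for all $x$ and $v$. By the second inequality of that corollary, the same bound holds for $\ept(G,\{x\})$. The bounds in terms of $\gamma$ and $\varphi$ follow from \eqref{eq:compare} and $\gamma\le2$.
\end{proof}

\section{Upper bound in terms of vertex expansion}\label{sec:vertex}

A matching \emph{across} $B$ is a matching whose edges all join $B$ to $V\setminus B$. For $1\le k\le n-1$, let $m(k)$ be the largest integer such that every set of $k$ vertices has a matching of size $m(k)$ across it. Note that $m(k)\ge1$. We deduce Theorem \ref{thm:vertex} from a more precise bound.

\begin{theorem}\label{thm:profile}
For every nonempty $S\subseteq V$,
\[
\ept(G,S)\le36\sum_{k=|S|}^{n-1}\frac1{m(k)}.
\]
\end{theorem}

Each blue endpoint of a matching makes at least one successful attempt per round on average, but these attempts may all hit the same few white vertices. If they do, those vertices turn blue quickly and raise the forcing probabilities for the following round. This is the content of the next lemma.

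\begin{lemma}\label{lem:two}
If there is a matching of size $m\ge1$ across $B$, then $\bE_B\min\{|B_2\setminus B|,m\}\ge m/9$.
\end{lemma}

\begin{proof}
For a white vertex $v$, let $r(v)$ be the sum of $p_B(u)$ over its blue neighbors $u$. Call $v$ \emph{heavy} if $r(v)\ge1$ and \emph{light} otherwise. In the first round the white vertices turn blue independently, and $v$ does so with probability at least
\[
1-e^{-r(v)}\ge(1-e^{-1})\min\{1,r(v)\}.
\]
Let $u_1v_1,\dots,u_mv_m$ be the matching, with $u_i\in B$. Put $b_i=|N[u_i]\cap B|$, and let $w_i\ge1$ be the number of white neighbors of $u_i$. Then $b_i+w_i=\deg(u_i)+1$, so $p_B(u_i)w_i=b_iw_i/\deg(u_i)\ge1$.

Suppose first that, for at least $m/2$ indices $i$, at least half of the white neighbors of $u_i$ are light. Then the sum of $r(v)$ over light vertices is at least $m/4$, so $\bE_B|B_1\setminus B|\ge m/7$. Thus $|B_1\setminus B|$ dominates a sum $X$ of independent Bernoulli variables with mean exactly $m/7$. We have $\min\{X,m\}\ge X-X(X-1)/m$ and $\bE[X(X-1)]\le(\bE X)^2$. Hence
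\[
\bE\min\{X,m\}\ge m/7-m/49\ge m/9.
\]

Otherwise, for at least $m/2$ indices $i$, at least half of the white neighbors of $u_i$ are heavy. For each such $i$,
\[
\bE_B|N[u_i]\cap B_1|\ge b_i+(1-e^{-1})w_i/2\ge0.3(\deg(u_i)+1).
\]
Given $B_1$, the vertex $v_i$ belongs to $B_2$ with probability at least $p_{B_1}(u_i)\ge|N[u_i]\cap B_1|/(\deg(u_i)+1)$. So $\bP_B(v_i\in B_2)\ge0.3$. The number of vertices $v_1,\dots,v_m$ in $B_2$ is at most $m$, and its mean is at least $0.15m\ge m/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Adding one vertex to a set changes the size of a largest matching across it by at most one. Hence $m(k+1)\le m(k)+1$. Put $F(k)=\sum_{j=k}^{n-1}1/m(j)$. Since $m(j)\le2m(k)$ for $k\le j<k+m(k)$, we have
\[
F(k)-F(k+\ell)\ge\frac{\min\{\ell,m(k)\}}{2m(k)}\qquad\text{for }k<n\text{ and }0\le\ell\le n-k.
\]
By Lemma \ref{lem:two}, whenever $B_{2t}\ne V$, the conditional expectation of $F(|B_{2t}|)-F(|B_{2t+2}|)$ is at least $1/18$. Summing over $t$ gives $\sum_{t\ge0}\bP_S(B_{2t}\ne V)\le18F(|S|)$. Finally,
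\[
\ept(G,S)=\sum_{t\ge0}\bP_S(B_t\ne V)\le2\sum_{t\ge0}\bP_S(B_{2t}\ne V)\le36F(|S|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Fix $k$, put $j=\min\{k,n-k\}$, and choose a set $B$ of size $k$ attaining $m(k)$. By K\H{o}nig's theorem, some set $X$ of $m(k)$ vertices meets every edge between $B$ and $V\setminus B$. Let $A$ be the smaller of these two sides. Then $N(A\setminus X)\subseteq X$, so $m(k)\ge\alpha(j-m(k))$. As $\alpha\le2$, this gives $m(k)\ge\alpha j/3$ (compare \cite{GN}). Theorem \ref{thm:profile} now yields
\[
\ept(G,\{v\})\le216(1+\log n)/\alpha.
\]
If $G$ is $\kappa$-connected, then $X$ either contains one of the two sides or disconnects $G$. So $m(k)\ge\min\{j,\kappa\}$, and $\sum_k1/m(k)\le n/\kappa+2(1+\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
The upper bound follows from Theorems \ref{thm:spectral} and \ref{thm:vertex}. For the lower bound, note that
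\[
\bE_B|B_1\setminus B|\le\sum_{u\in B}|N[u]\cap B|\le(2K+1)|B|.
\]
Hence $\bP_{\{v\}}(B_t=V)\le(2K+2)^t/n$, which is at most $n^{-1/2}$ for all $t\le\log n/(2\log(2K+2))$.
\end{proof}

\section{Upper bound for Cayley graphs}\label{sec:cayley}

In this section $G$ is $d$-regular and the process starts from a fixed vertex. For a probability distribution $\eta$ on $V$, define
\[
\Phi(\eta)=\sum_u\eta(u)\,\bE T_u\qquad\text{and}\qquad I(\eta)=H(\eta P)-H(\eta).
\]
Since $P$ is doubly stochastic, $I(\eta)\ge0$. We say that $\eta'$ is a \emph{step} from $\eta$ if the two distributions have a coupling supported on pairs of adjacent vertices.

\begin{lemma}\label{lem:step}
There is an absolute constant $C$ such that $\Phi(\eta')\le\Phi(\eta)+C(1+I(\eta))$ whenever $\eta'$ is a step from $\eta$.
\end{lemma}

\begin{proof}
Fix a vertex $u$, and let $\sigma$ be the first time at which $u$ and at least half of its neighbors are blue. If $\sigma>T_u$, then more than half of the neighbors $w$ of $u$ have $T_w\ge\sigma$. So in all cases $\sigma-T_u\le\frac2d\sum_{w\sim u}(T_w-T_u)^+$. From time $\sigma$ on, each attempt of $u$ succeeds with probability at least $1/2$. Hence every neighbor $u'$ of $u$ satisfies $\bE T_{u'}\le\bE\sigma+2$.

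Let $U$ have law $\eta$ and let $W$ be a uniform neighbor of $U$, both chosen independently of the process. Averaging over the coupling of $\eta$ and $\eta'$ gives
\begin{equation}\label{eq:step}
\Phi(\eta')\le\Phi(\eta)+2+2\,\bE(T_W-T_U)^+.
\end{equation}

For adjacent $u$ and $w$, let $j(u,w)\ge1$ be the number of neighbors of $w$ that are blue at time $T_u$. If $w$ is white at that time, then it turns blue in the next round with probability at least $1-(1-1/d)^{j(u,w)}\ge j(u,w)/(2d)$. By Lemma \ref{lem:amplify} and the strong Markov property,
\begin{equation}\label{eq:wait}
\bE(T_w-T_u)^+\le264\Big(2+\bE\log\frac d{j(u,w)}\Big).
\end{equation}

Now fix a run of the process and a possible value $w$ of $W$, and let $\eta_w$ be the law of $U$ given $W=w$. List the neighbors of $w$ in the order in which they turn blue, breaking ties arbitrarily. The $i$th vertex $u$ in the list has $j(u,w)\ge i$. Apply \eqref{eq:DV} with $\mathsf Q=\eta_w$ and with $\mathsf P$ uniform on the neighbors of $w$. This gives
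\[
\frac12\sum_u\eta_w(u)\log\frac d{j(u,w)}\le\log d-H(\eta_w)+\log\Big(\frac1d\sum_{i=1}^d\sqrt{d/i}\Big)\le\log d-H(\eta_w)+\log2.
\]
The average of $H(\eta_W)$ is
\[
H(U\mid W)=H(\eta)+\log d-H(\eta P)=\log d-I(\eta).
\]
Therefore $\bE\log(d/j(U,W))\le2I(\eta)+2\log2$. Together with \eqref{eq:step} and \eqref{eq:wait}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cayley}]
The lower bound holds because every vertex of $G$ has eccentricity $D$. For the upper bound, identify $V$ with the group, with $u$ adjacent to $us$ for each generator $s$. Start the process from the identity.

Let $\eta_i$ be the law of the random walk from the identity after $i$ steps. The numbers $I(\eta_i)$ are nonnegative, and their partial sums are at most $\log n$. So $I(\eta_k)\le1$ for some $k<\lceil\log n\rceil$. Since $\eta_{i+1}$ is a step from $\eta_i$, Lemma \ref{lem:step} gives
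\[
\Phi(\eta_k)\le C(k+\log n)=O(\log n).
\]

The distribution $\eta_k$ is invariant under conjugation, so its right translate $\eta_kx$ equals its left translate $x\eta_k$. Left translations are automorphisms of $G$. Hence $I(\eta_kx)=I(\eta_k)\le1$ for every $x$. For each generator $s$, the distribution $\eta_kxs$ is a step from $\eta_kx$. Writing $x$ as a product of at most $D$ generators and applying Lemma \ref{lem:step} to each factor, we obtain
\[
\Phi(\eta_kx)\le\Phi(\eta_k)+2CD=O(D+\log n).
\]
The average of $\eta_kx$ over all $x$ is the uniform distribution. Thus $\frac1n\sum_x\bE T_x=O(D+\log n)$.

By Lemma \ref{lem:mono} and translation invariance, $\bE T_v\le\bE T_x+\bE T_{x^{-1}v}$ for all $v$ and $x$. Averaging over $x$ shows that $\bE T_v=O(D+\log n)$ for every $v$. Corollary \ref{cor:laplace} completes the proof.
\end{proof}

\appendix

\section{Tightness of the bounds}\label{app:tight}

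\subsection*{The variance}
Take a path $v_0v_1\dots v_\ell$, attach a leaf to each internal vertex, and start from $v_0$. When an internal vertex $v_i$ turns blue, its leaf and $v_{i+1}$ are white, and only $v_i$ can color them. So the differences $T_{v_{i+1}}-T_{v_i}$, for $1\le i<\ell$, are independent and identically distributed. Their common law is nonconstant and does not depend on $\ell$. The leaf at $v_i$ is blue at most one round after $v_{i+1}$, so the propagation time differs from $T_{v_\ell}$ by at most one. Its mean and its variance are therefore both $\Theta(\ell)$.

\subsection*{The expansion bounds}
Take a cubic graph on $N$ vertices with conductance bounded below by an absolute constant. Replace each edge by a path of length $\ell$, where $1\le\ell\le N$. The resulting graph $G$ has $n=\Theta(\ell N)$ vertices and radius $\Omega(\ell\log N)=\Omega(\ell\log n)$. Hence $\ept(G)=\Omega(\ell\log n)$.

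Consider a partition of $V$ into two nonempty parts with $k$ edges between them. Let $A$ be a part containing at most $N/2$ of the original vertices, and let $A_0$ be the set of these vertices. Every original edge leaving $A_0$ contributes an edge to the cut, so $|A_0|=O(k)$. Every subdivided edge that meets $A$ either has an end in $A_0$ or contains an edge of the cut. So $|A|\le(\ell+1)(3|A_0|+k)=O(\ell k)$.

As all degrees are at most three, both $\alpha$ and $\varphi$ are $\Omega(1/\ell)$. By \eqref{eq:compare}, we also have $\gamma=\Omega(1/\ell^2)$ and $\rho=\Omega(1/(\ell^2\log n))$. The bounds of Theorems \ref{thm:spectral} and \ref{thm:vertex} in terms of $\rho,\gamma,\varphi$ and $\alpha$ are thus all $O(\ell\log n)$ for this graph, which matches the lower bound.

\end{document}
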